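# Equivariant homology of Steinberg groups and algebraic K-theory in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inassaridze asserted that $K_2(A)\cong H_2^{St(\mathbb Z)}(E(A))$ for every ring $A$, and conjectured that $K_3(A)\cong H_3^{St(\mathbb Z)}(St(A))$. We correct the first statement and disprove the conjecture. We then prove a comparison theorem in all degrees. For every $\mathbb F_p$-algebra, the difference between K-theory and the equivariant theory is given by a long exact sequence involving Frobenius. In particular, both statements and their higher analogues hold $p$-locally for all unital rings of characteristic $p$.

## 1. Introduction

Rings are associative. Rings and homomorphisms need not be unital. Put $\Gamma=St(\mathbb Z)$ and $A^+=\mathbb Z\ltimes A$. Following [I1, §6], for $F=GL,E,St,K_n$ put
$$F(A)=\ker\big(F(A^+)\to F(\mathbb Z)\big).$$
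The group $\Gamma$ acts by conjugation, and $St(A^+)=St(A)\rtimes\Gamma$. There are exact sequences of $\Gamma$-groups
$$1\to K_2(A)\to St(A)\to E(A)\to1,\qquad 1\to E(A)\to GL(A)\to K_1(A)\to1,$$
with trivial action on $K_1$ and $K_2$. If $A$ is unital, then $A^+\cong\mathbb Z\times A$ and these are the usual groups. In that case $\Gamma$ acts by inner automorphisms, through $St(\mathbb Z)\to St(A)$.

The equivariant homology $H_*^\Gamma(G)$ of a $\Gamma$-group $G$ is the homology of the $\Gamma$-coinvariants of the bar complex [I1, §1]. Thus
$$H_n^\Gamma(G)=H_n(BG/\Gamma),$$
where $BG/\Gamma$ is the simplicial set $s\mapsto G^s/\Gamma$. Even for an inner action, this can differ from $H_n(G)$.

### Previous results

For unital rings one has $K_2(A)=H_2(E(A))$ (Kervaire; see [Mi, §5]) and $K_3(A)=H_3(St(A))$ (Gersten [Ge]).

The main K-theoretic result of [I1] is its Theorem 23 with Corollary 24. It asserts that for every ring, $St(A)\to E(A)$ is the universal central $\Gamma$-equivariant extension, and hence that
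$$K_2(A)\cong H_2^\Gamma(E(A)).$$
Here a *central $\Gamma$-equivariant extension* is a central extension of $\Gamma$-groups with trivial action on the kernel and with a $\Gamma$-equivariant set-theoretic section. The same paper poses the following.

**Conjecture** [I1]. *For every ring $A$, $K_3(A)\cong H_3^\Gamma(St(A))$.*

Later work gave higher Hopf formulas [IK], applications to relative $K_2$ [I2], and K-functors for rings with operators [I3]. Grant, Li, Meir and Patchkoria [GLMP] compared the theory, viewed as Adamson cohomology, with Takasu and Bredon cohomology. Knudson [Kn] studied orbit spaces of $BG$ under finite groups. In a related direction, Moravec [Mo] identified the Bogomolov multiplier of $E(A)$ with the quotient of $K_2(A)$ by Milnor's symbols of commuting matrices. To my knowledge the conjecture has remained open, and no comparison of this equivariant homology with $K_n$ has been proved for $n\ge3$.

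### New results

Define
$$X(A)=BGL(A)/\Gamma,\qquad \kappa_n(A)=\pi_nX(A).$$
No plus construction is applied. In §2 we define natural maps $c_n:K_n(A)\to\kappa_n(A)$ for $n\ge1$. Put
$$S(A)=\{{}^\sigma x\,x^{-1}:\ \sigma\in\Gamma,\ x\in St(A)\}\cap K_2(A).$$
This is the set of Milnor symbols $\sigma\star g$ of commuting matrices $\sigma\in E(\mathbb Z)$ and $g\in E(A)$.

**Theorem A.** *Let $A$ be any ring.*

1. *There are weak equivalences*
$$BE(A)/\Gamma\simeq\prod_{n\ge2}K(\kappa_n(A),n),\qquad BSt(A)/\Gamma\simeq\prod_{n\ge3}K(\kappa_n(A),n).$$
*So the groups $\kappa_n(A)$ determine all the equivariant homology of $E(A)$ and $St(A)$.*
2. *There are natural isomorphisms $H_2^\Gamma(E(A))\cong\kappa_2(A)$ and $H_3^\Gamma(St(A))\cong H_3^\Gamma(E(A))\cong\kappa_3(A)$.*
3. *The map $c_2$ is onto with kernel $S(A)$. The universal central $\Gamma$-equivariant extension of $E(A)$ is $St(A)/S(A)$.*

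The group $S(A)$ can be nonzero. The generator $\{-1,-1\}$ of $K_2(\mathbb Z)=\mathbb Z/2$ is $\mathrm{diag}(-1,-1,1)\star\mathrm{diag}(-1,1,-1)$ [Mi, §§8, 10]. Hence $H_2^\Gamma(E(\mathbb Z))=0$, and the assertion of [I1] needs the correction in (3). The gap in its proof is that a section chosen on orbit representatives need not be fixed by their stabilizers.

Our main theorem concerns characteristic $p$. Let $k=\mathbb F_p$ and let $\varphi$ be the Frobenius of $\bar k$. For a ring $A$ with $pA=0$ and for $n\ge1$, put
$$\widetilde K_n(A)=K_n(k\ltimes A)/K_n(k),\qquad \overline K_n(A)=K_n\big((k\ltimes A)\otimes_k\bar k\big)/K_n(\bar k).$$
Put $\overline K_n(A)=0$ for $n\le0$. For unital $A$ and $n\ge 1$ these groups are $K_n(A)$ and $K_n(A\otimes_k\bar k)$. We write $\varphi$ also for the automorphism of $\overline K_n(A)$ induced by $1\otimes\varphi$.

**Theorem B.** *Let $pA=0$. Then $c_n$ factors through $\widetilde K_n(A)$, and there is a long exact sequence*
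$$\cdots\to T_{n-1}(A)\to\widetilde K_n(A)\xrightarrow{c_n}\kappa_n(A)\to T_{n-2}(A)\to\widetilde K_{n-1}(A)\to\cdots$$
*The groups $T_n(A)$ are torsion groups without $p$-torsion, and fit in exact sequences*
$$0\to\operatorname{coker}\big(1-p\varphi\mid\overline K_n(A)\big)\to T_n(A)\to\ker\big(1-p\varphi\mid\overline K_{n-1}(A)\big)\to0.$$
*In particular:*

1. *If $A$ is unital, then $K_n(A)_{(p)}\cong\kappa_n(A)_{(p)}$ for all $n\ge1$. For $G=E(A)$ and $G=St(A)$, one has $H_n(G)_{(p)}\cong H_n^\Gamma(G)_{(p)}$ for all $n$. Thus*
$$K_2(A)_{(p)}\cong H_2^\Gamma(E(A))_{(p)},\qquad K_3(A)_{(p)}\cong H_3^\Gamma(St(A))_{(p)}.$$
2. *If $A$ is nilpotent, then $\widetilde K_n(A)\cong\kappa_n(A)$ integrally for all $n\ge1$.*

No commutativity, regularity or finiteness is assumed. The next theorem disproves the conjecture. It also shows that neither the localization nor the assumption on the characteristic can be dropped from B(1).

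**Theorem C.**

1. *For every finite field $F$, the space $BSL(F)/\Gamma$ is contractible. So $H_n^\Gamma(St(F))=0$ for all $n\ge1$, whereas $K_3(F)\cong\mathbb Z/(|F|^2-1)$.*
2. *If a unital ring $A$ has a unital homomorphism to a field of characteristic zero, then the cokernel of $c_3:K_3(A)\to H_3^\Gamma(St(A))$ has infinite rank. The two groups are not even abstractly isomorphic when $A$ is a number field, its ring of integers, or the ring $\bigoplus_{\mathbb N}\mathbb Z$ without identity.*
3. *There is no nonzero commutative unital ring for which $c_3$ is an isomorphism.*

Theorem B is inspired by Lawson's theorem [La] that the cofibre of the Bott map in unitary deformation K-theory is the deformation representation ring. Two difficulties arise in our setting. The representations that occur are not semisimple; we handle this with a theorem of Iyama. Also, $\mathbb F_p$ lacks the roots of unity needed for Bott elements; we construct a Frobenius-twisted substitute.

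## 2. The orbit spaces

### 2.1. Low degrees

For a $\Gamma$-group $G$, the homotopy orbit space $(BG)_{h\Gamma}$ is $B(G\rtimes\Gamma)$. The spectral sequence of the action [Br, VII.7] is
$$E^1_{s,t}=\bigoplus_{[x]\in G^s/\Gamma}H_t(\Gamma_x)\ \Longrightarrow\ H_{s+t}(G\rtimes\Gamma),\qquad E^2_{s,0}=H_s^\Gamma(G),$$
where $\Gamma_x$ is the stabilizer. Its edge map is induced by the projection $(BG)_{h\Gamma}\to BG/\Gamma$.

Let $D(A)$ be the abelian group with generators $(x;\sigma)$, for $x\in St(A)$ and $\sigma\in\Gamma_x$, and relations
$$(x;\sigma\tau)=(x;\sigma)+(x;\tau),\qquad (xy;\sigma)=(x;\sigma)+(y;\sigma),\qquad ({}^\tau x;\tau\sigma\tau^{-1})=(x;\sigma).$$
Each relation is imposed whenever its right side is defined.

**Lemma 2.1.** *We have $H_1^\Gamma(E(A))=H_1^\Gamma(St(A))=H_2^\Gamma(St(A))=0$. The cokernel of the edge map $H_3(St(A^+))\to H_3^\Gamma(St(A))$ is $D(A)$.*

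*Proof.* The Steinberg group of a unital ring has $H_1=H_2=0$ [Mi, §5]. So $E^1_{0,1}=E^1_{0,2}=0$, and the edge map is onto in degrees $1$ and $2$. The first claim follows, since $St(A)\rtimes\Gamma=St(A^+)$ and $E(A)\rtimes\Gamma$ is a quotient of it.

Take $G=St(A)$. The only possibly nonzero differential leaving $E_{3,0}$ from the second page on is $d^2:E^2_{3,0}\to E^2_{1,1}$. It is onto, because $H_2(St(A^+))=0$. So the cokernel of the edge map is
$$E^2_{1,1}=\operatorname{coker}(d^1:E^1_{2,1}\to E^1_{1,1}).$$
The first and third relations present $E^1_{1,1}$, and the second gives the image of $d^1$. ∎

### 2.2. Block sum

**Lemma 2.2.** *For $G=GL,E,St$, block sum makes $BG(A)/\Gamma$ a connected simplicial commutative monoid, compatibly with $St\to E\to GL$.*

*Proof.* An injection $u:\mathbb N\to\mathbb N$ induces an endomorphism $u_*$ of $G(A^+)$ by relabelling indices. On $St$ it is given by $x_{ij}(r)\mapsto x_{u(i)u(j)}(r)$. It is natural in the ring, so it preserves $G(A)$ and $G(\mathbb Z)$. For fixed $x$, the element $u_*x$ depends only on the restriction of $u$ to a suitable finite set.

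If $u$ is an even permutation of finite support, then $u_*$ is conjugation by any lift to $\Gamma$ of its permutation matrix. This is clear for $GL$ and $E$. On $St(A^+)$ the two automorphisms therefore differ by a homomorphism to the centre, which is trivial since $St(A^+)$ is perfect.

Let $u_1,\dots,u_r$ be injections with disjoint images. The subgroups $u_{i*}G(A^+)$ commute with each other. So
$$(x_1,\dots,x_r)\mapsto u_{1*}(x_1)\cdots u_{r*}(x_r)$$
is a homomorphism $G(A)^r\to G(A)$. It is equivariant for the analogous homomorphism $\Gamma^r\to\Gamma$, and so induces a map $(BG(A)/\Gamma)^r\to BG(A)/\Gamma$.

This map does not depend on the $u_i$. Indeed, on any finite set, two choices differ by an even permutation of finite support. The cases $r=1,2,3$ give the unit, commutative and associative laws. ∎

Let $M^G$ be the degreewise group completion of $BG(A)/\Gamma$. For a connected simplicial commutative monoid $P$, the map $P\to P^{gp}$ is a weak equivalence. To recall the reason, $BP_s\to BP_s^{gp}$ is a weak equivalence for each discrete commutative monoid $P_s$, and $P\simeq\Omega BP$ by connectedness. Thus
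$$BG(A)/\Gamma\simeq M^G.$$
As a simplicial abelian group, $M^G$ is weakly equivalent to a product of Eilenberg–MacLane spaces.

### 2.3. The comparison map

The groups $\Gamma$ and $GL(\mathbb Z)$ have the same orbits on $GL(A)^s$, since a determinant can be corrected in an unused coordinate. So there is a projection
$$BGL(A^+)\simeq(BGL(A))_{hGL(\mathbb Z)}\to X(A).$$
It factors through the plus construction because $\pi_1X(A)$ is abelian, and it is constant on $BGL(\mathbb Z)$. It therefore induces natural homomorphisms
$$c_n:K_n(A)\cong K_n(A^+)/K_n(\mathbb Z)\to\kappa_n(A).$$
If $pA=0$, the same construction works with $k$ in place of $\mathbb Z$, since $\Gamma\to SL(k)$ is onto. Hence $c_n$ factors through $\widetilde K_n(A)$.

### 2.4. Proof of Theorem A

Let $f:P\to Q$ be a surjective homomorphism from a commutative monoid to a group. Then
$$0\to f^{-1}(0)^{gp}\to P^{gp}\to Q\to0$$
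is exact, because every $x\in P$ has some $y$ with $x+y\in f^{-1}(0)$. Applying this to $GL(A)^s/\Gamma\to K_1(A)^s$ gives an exact sequence of simplicial abelian groups
$$0\to M^E\to M^{GL}\to BK_1(A)\to0.\tag{2.1}$$

Let $z\in K_2(A)^s$. Then $u_*z=z$ for every injection $u$, because $u_*z$ is a $\Gamma$-translate of $z$. So $[z]+[x]=[zx]$ in the monoid $St(A)^s/\Gamma$. The quotient of this monoid by the action of $K_2(A)^s$ is $E(A)^s/\Gamma$. Hence
$$K_2(A)^s\to M_s^{St}\to M_s^E\to0$$
is exact.

An element $z$ lies in the kernel of the first map exactly when $zx={}^\sigma x$ for some $x\in St(A)^s$ and $\sigma\in\Gamma$. For $s=1$ the kernel is $S(A)$, which is therefore a subgroup. For general $s$ the kernel lies in $S(A)^s$. It contains each coordinate copy of $S(A)$, as one sees by taking the other coordinates of $x$ to be $1$. We obtain an exact sequence
$$0\to B\big(K_2(A)/S(A)\big)\to M^{St}\to M^E\to0.\tag{2.2}$$

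By (2.1) and (2.2), $\pi_nM^E=\kappa_n(A)$ for $n\ge2$ and $\pi_nM^{St}=\kappa_n(A)$ for $n\ge3$. By Lemma 2.1 and the Hurewicz theorem, $M^E$ is simply connected and $M^{St}$ is $2$-connected. This proves (1). Part (2) follows from the Hurewicz and Künneth theorems and the fact that $H_3(K(\pi,2))=0$.

Naturality of the Hurewicz map identifies $c_3$ with the edge map
$$K_3(A^+)=H_3(St(A^+))\to H_3^\Gamma(St(A)),$$
taken modulo $K_3(\mathbb Z)$. Therefore
$$\operatorname{coker}c_3\cong D(A).\tag{2.3}$$

The map $St(A^+)\to E(A)\rtimes\Gamma$ is a central extension with kernel $K_2(A)$. It is universal, since its source has $H_1=H_2=0$. So $c_2$ is likewise the edge map
$$K_2(A)=H_2(E(A)\rtimes\Gamma)\to H_2^\Gamma(E(A)).$$
The fibre sequence $BK_2(A)\to(BSt(A))_{h\Gamma}\to(BE(A))_{h\Gamma}$ maps to (2.2). Both total spaces have $H_1=H_2=0$, so both transgressions $H_2(\text{base})\to H_1(\text{fibre})$ are isomorphisms. They identify $c_2$ with the quotient map $K_2(A)\to K_2(A)/S(A)$.

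Consider a central extension of $\Gamma$-groups with trivial action on the kernel. It has an equivariant section exactly when the stabilizer of each element of the quotient fixes the lifts of that element. Hence $St(A)/S(A)\to E(A)$ has such a section.

Let $Y\to E(A)$ be any central $\Gamma$-equivariant extension. Then $Y\rtimes\Gamma\to E(A)\rtimes\Gamma$ is central, so there is a lift $St(A^+)\to Y\rtimes\Gamma$. On $\Gamma$ this lift is the inclusion, since $\Gamma$ is perfect. So it restricts to a $\Gamma$-homomorphism $St(A)\to Y$ over $E(A)$. This homomorphism kills $S(A)$ by the stabilizer criterion. It is unique because $H_1^\Gamma(St(A))=0$. This proves (3). ∎

## 3. A Bott cofibre sequence over $\mathbb F_p$

In this section and the next, tensor products of algebras and categories are over $k=\mathbb F_p$. Let $k_m\subset\bar k$ be the subfield of degree $m$. A map of spectra is a *connected cover* if it is an isomorphism on $\pi_n$ for $n\ge1$ and its source has $\pi_n=0$ for $n\le0$.

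### 3.1. Results used

**Additive motives** ([Ta], [CT], [BGT]; over a base, [HSS, §5]). We use these to make a transfer construction coherently natural. There is a stable, presentably symmetric monoidal $\infty$-category $\mathrm{Mot}$ with unit $\mathbf 1$. There is a symmetric monoidal functor $U$ from small $k$-linear categories, including unital $k$-algebras, to $\mathrm{Mot}$; it is defined by passing to perfect complexes. Write $\mathbf K(-)=\operatorname{map}(\mathbf 1,-)$ for the mapping spectrum. Then:

- **(M1)** $U$ inverts Morita equivalences and preserves finite products and filtered colimits.
- **(M2)** $\mathbf K$ preserves colimits, and $\mathbf K(U\mathcal C)$ is the connective K-theory $K(\mathcal C)$, compatibly with products. For an idempotent complete additive category $\mathcal C$, this is direct sum K-theory, that is, the group completion of $B\operatorname{iso}\mathcal C$.
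- **(M3)** For a finite extension $l/k$, the spectrum $\operatorname{map}(U(l),\mathbf 1)$ is the K-theory $K(l)$ of finite $(l,k)$-bimodules, with composition given by tensor product. So precomposition with a field embedding is the transfer. The map $\Sigma U(l)\to\mathbf 1$ given by $z\in l^\times$ induces the homomorphism $K_0(B\otimes l)\to K_1(B)$ that sends $[P]$ to the automorphism $z$ of the $B$-module $P$.

All K-groups of additive categories below are direct sum K-groups, even when the category is abelian.

**Finite fields** ([Q1]; see also [We, IV.1 and VI.1]). For $i\ge1$,
$$K_{2i}(k_m)=0,\qquad K_{2i-1}(k_m)\cong\mathbb Z/(p^{mi}-1),\qquad K_{2i-1}(\bar k)\cong\bigoplus_{\ell\ne p}\mathbb Q_\ell/\mathbb Z_\ell,$$
and $\varphi$ acts on $K_{2i-1}$ as multiplication by $p^i$. For a prime $\ell\ne p$, the homotopy ring of the $\ell$-completion $K(\bar k)^\wedge_\ell$ is $\mathbb Z_\ell[\beta]$, with $\beta$ in degree $2$.

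**Iyama's theorem** ([Iy]; in this form, [Ri, §5]). Let $V$ be a finite-dimensional module over a finite-dimensional algebra. Then there is a finite direct sum $W$ of submodules of $V$ such that $\operatorname{End}(V\oplus W)$ has finite global dimension.

### 3.2. The Bott map

Define
$$\mathsf T=\operatorname{cofib}\big(1-p\varphi:U(\bar k)\to U(\bar k)\big).$$
We have $U(\bar k)=\operatorname{colim}_jU(k_{j!})$ and $K_2(k_m)=0$. So (M3) and the Milnor sequence give
$$\pi_1\operatorname{map}(U(\bar k),\mathbf 1)=\varprojlim k_m^\times,$$
with the limit taken along the norms.

Precomposition with $\varphi$ is the transfer along $\varphi$, which acts on this group by $z\mapsto z^{1/p}$. Hence precomposition with $1-p\varphi$ is zero.

The norms are surjective maps of finite cyclic groups, so we can choose a norm-compatible system of generators $\zeta_m\in k_m^\times$. By the previous paragraph, the corresponding map $\Sigma U(\bar k)\to\mathbf 1$ extends to a map
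$$\theta:\Sigma\mathsf T\to\mathbf 1.$$
Fix such an extension and let $\mathsf Q$ be its cofibre. For a $k$-linear category $\mathcal C$, write
$$\theta_{\mathcal C}:\Sigma\mathbf K(U\mathcal C\otimes\mathsf T)\to K(\mathcal C)$$
for the induced map.

**Proposition 3.1.** *For every finite field $l=k_d$, the map $\theta_l$ is a connected cover.*

*Proof.* **Step 1: the orders agree.** We have $l\otimes\bar k\cong\bar k^{\,d}$. The automorphism $1\otimes\varphi$ permutes the factors cyclically, and its $d$-th power acts on each factor as $\varphi^d$. So the kernel and cokernel of $1-p\varphi$ on $K_n(l\otimes\bar k)$ are isomorphic to those of $1-p^d\varphi^d$ on $K_n(\bar k)$.

The latter map is multiplication by $1-p^d$ on $K_0$, and by $1-p^{d(i+1)}$ on $K_{2i-1}$. Hence $\pi_{2i}\mathbf K(U(l)\otimes\mathsf T)$ has order $p^{d(i+1)}-1$ for $i\ge0$, and all other homotopy groups vanish. This is also the order of $K_{2i+1}(l)$.

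**Step 2: degree one.** Regard $l$ as a projective $l\otimes k_d$-module through multiplication. By (M3), the composite
$$K_0(l\otimes k_d)\to\pi_0\mathbf K(U(l)\otimes\mathsf T)\xrightarrow{\theta_l}K_1(l)$$
sends its class to the generator $\zeta_d$. So $\theta_l$ is surjective on $\pi_1$, and bijective by Step 1. Passing to the colimit, $\theta_{\bar k}$ is bijective on $\pi_1$.

**Step 3: the algebraic closure.** Put $\mathbb K=K(\bar k)$. The map $\theta_{\bar k}$ is a map of $\mathbb K$-modules.

Let $\mathbb K$ act on $K(\bar k\otimes\bar k)$ through the first factor. Since $\bar k\otimes k_m\cong\bar k^{\,m}$, the homotopy of this module is $P\otimes\pi_*\mathbb K$, where $P=\operatorname{colim}_j\mathbb Z^{j!}$. The transition maps are split injective, so $P$ is free abelian. Thus $K(\bar k\otimes\bar k)$ is a free $\mathbb K$-module on generators of degree $0$.

The map $1-p\varphi$, with $\varphi$ acting on the second factor, is $\mathbb K$-linear. It is therefore determined up to homotopy by its effect on $P$. There it is injective, because $\varphi$ has finite order on each element. Its cokernel on $P$ is $\bar k^\times$ by Step 2. So the source of $\theta_{\bar k}$ is the module $\mathbb K\wedge\Sigma N$, where $N$ is a Moore spectrum for $\bar k^\times\cong\bigoplus_{\ell\ne p}\mathbb Q_\ell/\mathbb Z_\ell$.

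Fix a prime $\ell\ne p$. The spectrum $N$ is $\ell$-adically equivalent to $S^1$. So the completion of $\theta_{\bar k}$ is a module map
$$\Sigma^2\mathbb K^\wedge_\ell\to\mathbb K^\wedge_\ell.$$
On both sides, $\pi_2$ of the completion is the $\ell$-adic Tate module of the original $\pi_1$. By Step 2 the completed map is bijective on $\pi_2$. It is therefore multiplication by a unit times $\beta$.

It follows that the lift of $\theta_{\bar k}$ to $\tau_{\ge1}\mathbb K$ is an $\ell$-adic equivalence for every $\ell\ne p$. The homotopy groups of its cofibre are torsion groups without $p$-torsion, on which every such $\ell$ acts invertibly. They must vanish. So $\theta_{\bar k}$ is a connected cover.

**Step 4: descent to $l$.** For $i\ge1$,
$$\pi_{2i}\mathbf K(U(l)\otimes\mathsf T)=\ker\big(1-p\varphi\mid K_{2i-1}(l\otimes\bar k)\big).$$
This group injects into the corresponding group for $\bar k$, because $l\otimes\bar k\to l'\otimes\bar k$ is a split injection of rings for every finite $l'\supset l$. By Step 3, $\theta_l$ is injective on $\pi_{2i+1}$. By Step 1 it is bijective. ∎

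**Proposition 3.2.** *Let $\mathcal C$ be a full subcategory of the finite-dimensional modules over a unital $k$-algebra, closed under finite direct sums and submodules. Then $\theta_{\mathcal C}$ is a connected cover. Equivalently, the map*
$$K(\mathcal C)\to\mathbf K(U\mathcal C\otimes\mathsf Q)$$
*identifies its target with the Eilenberg–MacLane spectrum of $K_0(\mathcal C)$.*

*Proof.* By (M1) and (M2), the class of categories for which $\theta_{\mathcal C}$ is a connected cover is closed under Morita equivalence, finite products and filtered colimits. By Proposition 3.1 and Wedderburn's theorems, it contains all finite semisimple $k$-algebras.

Next let $\Lambda$ be a finite-dimensional $k$-algebra of finite global dimension. Put $B=\Lambda/\operatorname{rad}\Lambda$ and let $l/k$ be finite. The algebra $B\otimes l$ is the semisimple quotient of $\Lambda\otimes l$ and has finite projective dimension over it. So $\Lambda\otimes l$ has finite global dimension. By the resolution and dévissage theorems [Q2], the groups $K_n(\Lambda\otimes l)$ and $K_n(B\otimes l)$ are abstractly isomorphic. They are finitely generated by [Q1].

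Since $k$ is perfect, $\Lambda\to B$ has an algebra section. So the induced map $K_n(\Lambda\otimes l)\to K_n(B\otimes l)$ is onto. A surjection between isomorphic finitely generated abelian groups is bijective. Taking the colimit over $l$ and then the cofibre of $1-p\varphi$, we see that $\Lambda\to B$ identifies $\theta_\Lambda$ with $\theta_B$. So the class contains $\Lambda$.

Finally, $\mathcal C$ is the filtered union of its subcategories $\operatorname{add}V$, each of which is Morita equivalent to $\operatorname{End}(V)$. Apply Iyama's theorem to $V$ over the image of the given algebra in $\operatorname{End}_k(V)$. The resulting module $V\oplus W$ lies in $\mathcal C$. So the objects whose endomorphism algebras have finite global dimension are cofinal, and the class contains $\mathcal C$. ∎

## 4. Proof of Theorem B

Let $pA=0$ and $R=k\ltimes A$. For $s\ge0$ define a $k$-linear additive category $\mathcal C_s$ as follows.

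- An object is a tuple $(V;g_1,\dots,g_s)$. Here $V$ is a finite-dimensional $k$-vector space, and each $g_i$ is an automorphism of the right $R$-module $V\otimes R$ that is congruent to $1$ modulo $A$.
- A morphism is a $k$-linear map $f:V\to V'$ with $(f\otimes1)g_i=g_i'(f\otimes1)$ for all $i$.

The operators of the bar construction make $\mathcal C_\bullet$ a simplicial $k$-linear category. The category $\mathcal C_0$ is that of finite-dimensional vector spaces, so $U\mathcal C_0=\mathbf 1$.

**Lemma 4.1.** *Each $\mathcal C_s$ satisfies the hypothesis of Proposition 3.2. Moreover, $K_0(\mathcal C_\bullet)/K_0(\mathcal C_0)\cong M^{GL}$.*

*Proof.* Choose a $k$-basis $(a_\alpha)$ of $A$ and write
$$g_i^{\pm1}=1+\sum_\alpha t^\pm_{i\alpha}\otimes a_\alpha,\qquad t^\pm_{i\alpha}\in\operatorname{End}_k(V).$$
A linear map is a morphism exactly when it intertwines all the $t^\pm_{i\alpha}$. So $\mathcal C_s$ is a full subcategory of the finite-dimensional modules over the free algebra on these symbols. It is closed under finite direct sums. If $W\subset V$ is a submodule, then $W\otimes R$ is stable under all $g_i^{\pm1}$, so $W$ is again an object of $\mathcal C_s$.

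The monoid of isomorphism classes of $\mathcal C_s$ is $\coprod_dGL_d(A)^s/GL_d(k)$. Setting the class of $(k;1,\dots,1)$ equal to zero gives the monoid $GL(A)^s/\Gamma$ of Lemma 2.2. Now take group completions. ∎

Let $\mathcal D_s$ be the category of chains $P_0\leftarrow\cdots\leftarrow P_s$ of isomorphisms of finitely generated free $R$-modules. Its morphisms are commuting ladders of $R$-linear maps. All structure functors of the simplicial category $\mathcal D_\bullet$ are equivalences, so $|U\mathcal D_\bullet|\simeq U(R)$.

Sending $(V;g_1,\dots,g_s)$ to the chain of the maps $g_i$ on $V\otimes R$ defines a simplicial functor $\mathcal C_\bullet\to\mathcal D_\bullet$. It induces a map
$$\rho:\ \mathsf M:=\operatorname{cofib}\big(\mathbf 1\to|U\mathcal C_\bullet|\big)\longrightarrow\mathsf A:=\operatorname{cofib}\big(\mathbf 1\to U(R)\big).$$

**Lemma 4.2.** *If $l$ is finite over $k$, or $l=\bar k$, then $\mathbf K(\mathsf M\otimes U(l))\to\mathbf K(\mathsf A\otimes U(l))$ is a connected cover.*

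*Proof.* First take $l=k$. Consider the functor $\operatorname{iso}\mathcal C_s\to\operatorname{iso}\mathcal D_s$ on objects of rank $d$. The target groupoid is connected.

The homotopy fibre over the constant chain on $R^d$ is a set. It consists of the tuples $(h_0,\dots,h_s)\in GL_d(R)^{s+1}$ whose entries have the same image in $GL_d(k)$, modulo the free diagonal action of $GL_d(k)$. This set is $GL_d(A)^{s+1}$, and the simplicial operators delete or repeat coordinates. So the fibres form a contractible simplicial set.

The simplicial space $B\operatorname{iso}\mathcal D_\bullet$ is homotopically constant, so realization preserves these homotopy fibres. Hence
$$|B\operatorname{iso}\mathcal C_\bullet|\to|B\operatorname{iso}\mathcal D_\bullet|\simeq\coprod_dBGL_d(R)\tag{4.1}$$
is an equivalence of $E_\infty$-spaces.

Group completion is a left adjoint and commutes with realization. By the group completion and cofinality theorems [We, IV.4], the map $|K(\mathcal C_\bullet)|\to K(R)$ is bijective on $\pi_n$ for $n\ge1$, and its source has $\pi_0=\mathbb Z$. Removing the common direct summand $K(k)$ proves the claim for $l=k$.

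Now let $l/k$ be finite. Let $\mathcal C_s^l$ be defined like $\mathcal C_s$, with $l$ and $A\otimes l$ in place of $k$ and $A$. Extension of scalars $\mathcal C_s\otimes l\to\mathcal C^l_s$ is fully faithful, because morphisms are solutions of $k$-linear equations.

Every object $W$ of $\mathcal C_s^l$ gives an object of $\mathcal C_s$ by restriction of scalars. Since $l/k$ is separable, $W$ is a direct summand of $W\otimes_kl$. So extension of scalars is a Morita equivalence. It is compatible with the simplicial structure and with the functors to chains of free $R\otimes l$-modules. The argument for (4.1) works over any field, so it proves the claim for $l$.

The case $l=\bar k$ follows by taking a filtered colimit. ∎

*Proof of Theorem B.* Consider the cofibre sequence
$$\Sigma\mathbf K(\mathsf M\otimes\mathsf T)\to\mathbf K(\mathsf M)\to\mathbf K(\mathsf M\otimes\mathsf Q).\tag{4.2}$$
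By Lemma 4.2, $\pi_n\mathbf K(\mathsf M)=\widetilde K_n(A)$ for $n\ge1$.

The functor $\mathbf K(-\otimes\mathsf Q)$ preserves colimits. So Proposition 3.2 and Lemma 4.1 identify the third term with the realization of the simplicial Eilenberg–MacLane spectrum $s\mapsto HM_s^{GL}$. Its homotopy groups are $\pi_nM^{GL}=\kappa_n(A)$.

We check that the second map induces $c_n$. In simplicial degree $s$, the composite
$$B\operatorname{iso}\mathcal C_s\to\Omega^\infty K(\mathcal C_s)\to M_s^{GL}$$
sends an object to its orbit. Under (4.1), its realization in rank $d$ is the projection
$$BGL_d(R)\simeq(BGL_d(A))_{hGL_d(k)}\to X(A)\simeq M^{GL},$$
compatibly with stabilization. This is the map used to define $c_n$.

Put $T_n(A)=\pi_n\mathbf K(\mathsf M\otimes\mathsf T)$. Then (4.2) gives the long exact sequence. By Lemma 4.2,
$$\pi_n\mathbf K(\mathsf M\otimes U(\bar k))=\overline K_n(A)\quad\text{for all }n.$$
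This identification commutes with $\varphi$, because it is induced by $\rho\otimes1$. The cofibre sequence defining $\mathsf T$ now gives the short exact sequences for $T_n(A)$.

Every element $x\in\overline K_n(A)$ is defined over some $k_m$, and so is fixed by $\varphi^m$. Then
$$(1-p\varphi)\big(1+p\varphi+\dots+(p\varphi)^{m-1}\big)x=(1-p^m)x.$$
So every element of the kernel or cokernel of $1-p\varphi$ is killed by an integer prime to $p$. The same follows for $T_n(A)$.

Let $A$ be unital. Then every $c_n$ is an isomorphism after localization at $p$. For $G=E(A)$ or $St(A)$, the projection $BG\to BG/\Gamma$ factors through a map $BG^+\to BG/\Gamma$ of simply connected spaces. This map induces $c_n$ on $\pi_n$ for $n\ge2$ or $n\ge3$ respectively, and the lower homotopy groups vanish on both sides. It is therefore a $p$-local homology equivalence. With Theorem A(2), this proves (1).

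For (2), recall the following standard fact. If $I$ is a nilpotent ideal of a unital ring $B$, and $I$ is killed by a power of $p$, then
$$K_n(B)[1/p]\cong K_n(B/I)[1/p]\qquad(n\ge1).\tag{4.3}$$
Indeed, $GL(B)\to GL(B/I)$ is onto, and its kernel is nilpotent of $p$-power exponent. So the induced map of plus constructions is a $\mathbb Z[1/p]$-homology equivalence of H-spaces.

If $A$ is nilpotent, (4.3) shows that the groups $\overline K_n(A)$ are $p$-primary torsion. Hence so are the groups $T_n(A)$. They have no $p$-torsion, so they vanish. ∎

## 5. Proof of Theorem C

### (1) Finite fields

Take $A=F$, of characteristic $p$. Then $R\cong k\times F$ and $\mathsf A\simeq U(F)$. By Lemma 4.2, the cofibre of
$$\mathbf K(\mathsf M\otimes U(\bar k))\to K(F\otimes\bar k)$$
is the Eilenberg–MacLane spectrum of $K_0(F\otimes\bar k)$. The map $1-p\varphi$ is injective on this group. So the cofibre of $\mathbf K(\mathsf M\otimes\mathsf T)\to\mathbf K(U(F)\otimes\mathsf T)$ is concentrated in degree $0$, and
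$$T_j(F)\cong\pi_j\mathbf K(U(F)\otimes\mathsf T)\qquad(j\ge1).$$

By Proposition 3.1, $T_{n-1}(F)\to K_n(F)$ is therefore bijective for $n\ge2$. Also $T_0(F)=0$. Theorem B gives $\kappa_n(F)=0$ for all $n\ge2$. By Theorem A, $BE(F)/\Gamma$ is contractible. Finally, $St(F)=E(F)=SL(F)$. ∎

### (2) Characteristic zero

Let $A\to F$ be a unital homomorphism to a field of characteristic zero, which we may take algebraically closed. Put $L=F^\times\otimes\mathbb Q$. By (2.3), it suffices to construct a homomorphism $\lambda:D(A)\to L\otimes_{\mathbb Q}L$ whose image has infinite rank.

For a generator $(x;\sigma)$, the images $\bar x$ and $\bar\sigma$ commute in some $GL_N(F)$. Let $m_{a,b}$ be the dimension of their joint generalized eigenspace for the eigenvalues $(a,b)$. Define
$$\lambda(x;\sigma)=\sum_{a,b}m_{a,b}\;a\otimes b.$$
This is independent of $N$ and invariant under simultaneous conjugation. Write $V_a(\bar x)$ and $V_b(\bar\sigma)$ for the generalized eigenspaces. Then
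$$\lambda(x;\sigma)=\sum_b\det\big(\bar x\mid V_b(\bar\sigma)\big)\otimes b=\sum_aa\otimes\det\big(\bar\sigma\mid V_a(\bar x)\big).$$
The first expression is additive in $x$ and the second is additive in $\sigma$. So $\lambda$ respects the relations of $D(A)$.

For each prime $\ell$, choose positive integers $a,b$ with $a^2-\ell b^2=1$, and put $u_\ell=a+b\sqrt\ell$. Let $\sigma_\ell\in\Gamma$ be a lift of
$$\begin{pmatrix}a&\ell b\\ b&a\end{pmatrix},$$
whose eigenvalues are $u_\ell^{\pm1}$. Let $x_\ell$ be the image of $\sigma_\ell$ in $St(A)$. Then $\sigma_\ell$ acts as conjugation by $x_\ell$, so it fixes $x_\ell$. We have
$$\lambda(x_\ell;\sigma_\ell)=u_\ell\otimes u_\ell+u_\ell^{-1}\otimes u_\ell^{-1}=2\,u_\ell\otimes u_\ell.$$

In $\overline{\mathbb Q}^\times\otimes\mathbb Q\subset L$, the $u_\ell$ are nonzero eigenvectors for distinct quadratic Galois characters. So they are linearly independent, and so are the tensors $u_\ell\otimes u_\ell$. Hence $D(A)$ has infinite rank.

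For a number field or its ring of integers, $K_3$ has finite rank, and $K_3(\mathbb Z)$ has rank zero [Bo]. For $A=\bigoplus_{\mathbb N}\mathbb Z$, the group $K_3(A)=\operatorname{colim}K_3(\mathbb Z^n)$ is torsion, while $H_3^\Gamma(St(A))$ has $H_3^\Gamma(St(\mathbb Z))$ as a retract. So in all these cases the two groups have different ranks. ∎

### (3) Commutative unital rings

We first show that
$$\kappa_3(\mathbb Z/p^r)[1/p]=0.\tag{5.1}$$

Let $G=SL_d(\mathbb Z/p^r)$ act by conjugation on itself and on $G'=SL_d(\mathbb F_p)$. Let $C$ be the mapping cone of $BG\to BG'$. Fix a prime $\ell\ne p$ and an $\ell$-subgroup $P\subset G$.

The fibres of $G\to G'$ have $p$-power order, so each $P$-stable fibre contains a $P$-fixed point. Thus $G^P\to(G')^P$ is onto, with kernel a $p$-group. It follows that $C^P$ is $\mathbb Z_{(\ell)}$-acyclic.

Now let $P$ be a Sylow $\ell$-subgroup. The reduced $\mathbb Z_{(\ell)}$-chains of the fixed sets of its subgroups form a complex of projective modules over the orbit category of $P$. This complex is bounded below and acyclic, hence contractible. So $C/P$ is $\mathbb Z_{(\ell)}$-acyclic. By transfer, so is $C/G$.

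Letting $d\to\infty$, and using all $\ell\ne p$, we obtain
$$H_*^\Gamma(SL(\mathbb Z/p^r))[1/p]\cong H_*^\Gamma(SL(\mathbb F_p))[1/p].$$
Part (1) and Theorem A(2) now give (5.1).

Let $A\ne0$ be commutative and unital. If $A\otimes\mathbb Q\ne0$, then $A$ maps to a field of characteristic zero, and $c_3$ is not onto by (2).

Otherwise $A$ has positive characteristic and is the product of its primary components. Choosing a nonzero component gives homomorphisms $\mathbb Z/p^r\to A\to F$ with unital composite, where $F$ is algebraically closed of characteristic $p$.

The map $K_3(\mathbb F_p)\to K_3(F)$ is injective. For $F=\overline{\mathbb F}_p$ this is in [Q1]. The general case follows because $F$ is a filtered union of finitely generated $\overline{\mathbb F}_p$-algebras, each of which has a rational point.

By (4.3), the image of $K_3(\mathbb Z/p^r)[1/p]$ in $K_3(A)[1/p]$ is therefore nonzero. By (5.1) and naturality, $c_3[1/p]$ kills this image. So $c_3$ is not injective. ∎
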